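\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Kaneko's Leaf Distance Conjecture\\ up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaneko conjectured in 2001 that a connected graph $G$ on $n>d$ vertices has a spanning tree whose leaves are pairwise at distance at least $d$, provided that deleting any nonempty set $S$ of vertices leaves fewer than $2|S|/(d-2)$ isolated vertices. We prove that every such graph has a spanning tree whose leaves are pairwise at distance at least $d-O(1)$. We also prove the conjecture exactly when $d$ exceeds a constant times the independence number, and hence when $d$ exceeds a constant times $\sqrt n$. The previously known range was $d\ge n/3$. The proofs use the recently established Hamilton-connectedness of tough graphs and the hypergraphic matroid.
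\end{abstract}

\section{Introduction}

The \emph{leaf distance} of a tree is the smallest distance between two of its leaves. Spanning trees of large leaf distance generalize Hamiltonian paths, which are the spanning trees of leaf distance $n-1$ in an $n$-vertex graph. Let $i(G)$ be the number of isolated vertices of $G$. Kaneko~\cite{Kaneko} proposed the following sufficient condition.

\medskip
\noindent\textbf{Conjecture.} \emph{Let $d\ge4$ and let $G$ be a connected graph on at least $d+1$ vertices. If $i(G-S)<2|S|/(d-2)$ for every nonempty $S\subseteq V(G)$, then $G$ has a spanning tree with leaf distance at least $d$.}
\medskip

Kaneko proved the corresponding statement for $d=3$, and Kaneko, Kano and Suzuki~\cite{KKS} settled the case $d=4$. Erbes, Molla, Mousley and Santana~\cite{EMMS} proved a stronger form of the conjecture for graphs with independence number $\alpha(G)\le5$, and deduced the conjecture for $d\ge n/3$. Later size and spectral conditions for large leaf distance~\cite{LY,Zhou} rest on their theorem.

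The main result of this paper is that the conjecture holds for all graphs and all $d$ up to an absolute additive constant: its hypothesis guarantees leaf distance at least $d-10^{123}$. In particular, the conjecture is asymptotically true. We also show that the loss disappears when $d/\alpha(G)$ is larger than an absolute constant, which gives the exact conjecture for $d\ge10^{31}\sqrt n$. We do not prove the exact conjecture in the remaining range.

Both results use, as a black box, the recent preprint~\cite{Tough} proving Chv\'atal's toughness conjecture~\cite{Chvatal}. Our graphs need not be tough. We first cut the graph into tough components. We then select some of the components as places for the leaves, in such a way that contracting them and making them pairwise adjacent gives a tough graph. For the exact result, components that are slightly too small must share their neighbors, and we arrange this with the hypergraphic matroid.

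Section~\ref{sec:prelim} collects the facts we need about toughness and hypergraphs. In Section~\ref{sec:trees} we construct the trees from two combinatorial lemmas, which are proved in Sections~\ref{sec:frame} and~\ref{sec:forest}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple. For a vertex set $I$, let $N(I)$ be the set of vertices outside $I$ with a neighbor in $I$, and let $N[I]=I\cup N(I)$. The number of components of $G$ is $c(G)$. We identify a vertex set with the subgraph it induces. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamiltonian path.

If $I$ is independent, then its vertices are isolated in $G-N(I)$. So, as noted in~\cite{EMMS}, the hypothesis of the conjecture gives
\begin{equation}\label{eq:H}
|N[I]|>\tfrac d2\,|I|\qquad\text{for every nonempty independent set }I.
\end{equation}
The factor $d/2$ cannot be lowered. For even $d$, take three disjoint cliques of order $d/2$, and join one vertex of the first to one vertex in each of the other two. This graph satisfies $|N[I]|\ge d|I|/2$. Every spanning tree has a leaf in each of the first two cliques, and these leaves are at distance at most $d-1$.

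\subsection{Toughness}

A graph $H$ is \emph{$t$-tough} if $|Z|\ge t\,c(H-Z)$ whenever $c(H-Z)\ge2$. Put $\tau=10^{29}$.

\begin{theorem}[{\cite[Theorem 1.2]{Tough}}]\label{thm:tough}
Every $\tau$-tough graph on at least three vertices is Hamilton-connected.
\end{theorem}

Call $H$ \emph{$t$-solid} if $c(H-Z)\le1+|Z|/t$ for every $Z\subseteq V(H)$. A $2\tau$-solid graph is connected and $\tau$-tough, and hence Hamilton-connected. Throughout the paper,
\[
K=16\tau\qquad\text{and}\qquad C=33K^4 .
\]
The next lemma is a standard extremal choice, familiar from proofs of Tutte's matching theorem.

\begin{lemma}\label{lem:cut}
Every graph $G$ has a vertex set $S$ such that
\begin{itemize}
\item[(i)] every component of $G-S$ is $K$-solid, and
\item[(ii)] every nonempty $U\subseteq S$ has neighbors in at least $1+|U|/K$ components of $G-S$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $S$ to maximize $K\,c(G-S)-|S|$. If $D$ is a component of $G-S$ and $Z\subseteq D$, then comparing $S$ with $S\cup Z$ gives $K(c(D-Z)-1)\le|Z|$. If $U$ has neighbors in $q$ components, then $c(G-(S\setminus U))\ge c(G-S)-q+1$. Comparing $S$ with $S\setminus U$ gives $|U|\le K(q-1)$.
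\end{proof}

We call the vertices of $S$ \emph{hubs}.

\begin{lemma}\label{lem:add}
Let $D$ be a $K$-solid set of vertices and let $A$ be disjoint from $D$. Suppose that each vertex of $A$ is assigned $K$ of its neighbors in $D$, and no vertex is assigned twice. Then $D\cup A$ is Hamilton-connected.
\end{lemma}
\begin{proof}
Delete a set $Z$ from $D\cup A$. At most $1+|Z|/K$ of the resulting components meet $D$. Any other component contains a vertex of $A$ whose assigned neighbors all lie in $Z$, so there are at most $|Z|/K$ of these. Thus $D\cup A$ is $(K/2)$-solid.
\end{proof}

\subsection{The Hypergraphic Matroid}

Consider a family of nonempty subsets of a set $S$, with repetitions allowed. It is a \emph{hyperforest} if every nonempty subfamily $Y$ satisfies $|\bigcup Y|\ge|Y|+1$. Lov\'asz~\cite{Lovasz} proved that one can choose a pair inside each member of a hyperforest so that the chosen pairs are the edges of a forest. The hyperforests contained in a given family are the independent sets of a matroid~\cite{Lorea}. By Frank, Kir\'aly and Kriesell~\cite{FKK}, its rank function is
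\begin{equation}\label{eq:rank}
r(Y)=\min_{\mathcal P}\bigl(|S|-|\mathcal P|+|\{y\in Y: y\text{ meets at least two classes of }\mathcal P\}|\bigr),
\end{equation}
where $\mathcal P$ ranges over the partitions of $S$.

The subfamilies with a system of distinct representatives form the transversal matroid. Its rank function is
\[
r'(Y)=\min_{Y'\subseteq Y}\bigl(|\textstyle\bigcup Y'|+|Y\setminus Y'|\bigr).
\]
We also use the matroid partition theorem~\cite{EF}. Given two matroids on $E$ with rank functions $r_1,r_2$, the set $E$ is the union of an independent set of the first and an independent set of the second if and only if $r_1(Y)+r_2(Y)\ge|Y|$ for all $Y\subseteq E$.

The following form of Lov\'asz's theorem is well known. The case $f_i=1$ is used in~\cite{FGST} to make vertices internal in a spanning tree.

\begin{lemma}\label{lem:stars}
Let $B$ be a bipartite graph with sides $J$ and $S$ in which no vertex of $J$ is isolated, and let $f_i\ge0$ be integers. If the family containing $f_i$ copies of $N(i)$ for each $i\in J$ is a hyperforest, then $B$ contains a forest in which each $i\in J$ has degree $f_i+1$.
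\end{lemma}
\begin{proof}
Start with the forest on $S$ given by Lov\'asz's theorem, and treat the vertices $i\in J$ one at a time. Delete the $f_i$ edges chosen inside the copies of $N(i)$. The set $N(i)$ now meets at least $f_i+1$ components of the current forest. Add $i$ and join it to vertices of $N(i)$ in $f_i+1$ different components.
\end{proof}

\section{Construction of the Trees}\label{sec:trees}

Let $G$ be a connected graph. Partition $V(G)$ into at least two Hamilton-connected sets of size at least $2$, called \emph{parts}, and any number of single vertices, called \emph{joints}. Let $G^*$ be obtained by contracting each part to a vertex. A \emph{frame} is such a partition together with a forest in $G^*$ in which every joint has degree at least $2$.

\begin{lemma}\label{lem:assemble}
If $G$ has a frame with forest $F$, then $G$ has a spanning tree $T$ in which every leaf $x$ has the following properties.
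\begin{itemize}
\item[(i)] The leaf $x$ lies in a part $P$. All edges of $T$ leaving $P$ start at one vertex $y$, and $T[P]$ is a Hamiltonian path of $P$ from $y$ to $x$.
\item[(ii)] If $F$ joins $P$ to a joint $w$ that has at least two neighbors in $P$, then $yw$ is the only edge of $T$ leaving $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend $F$ to a spanning tree $T^*$ of $G^*$, and represent each edge of $T^*$ by an edge of $G$. The ends of these edges in a part are its \emph{terminals}. Suppose a part $P$ has degree at least $2$ in $T^*$, and $F$ joins it to a joint $w$ with two neighbors in $P$. Then we choose the edge to $w$ so that $P$ has at least two terminals. This does not affect any other part.

In each part with at least two terminals, add a Hamiltonian path between two of them. In each other part, add a Hamiltonian path starting at its terminal. The result is a spanning tree, and its leaves are the far ends of the paths of the second kind.
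\end{proof}

Our main combinatorial lemma provides a frame with large parts. We prove it in Section~\ref{sec:frame}.

\begin{lemma}\label{lem:frame}
Let $p\ge2$ be an integer, and let $G$ be a connected graph with $|N[I]|\ge(p+C)|I|$ for every independent set $I$. Then $G$ is Hamilton-connected, or it has a frame in which every part has at least $p$ vertices.
\end{lemma}

\begin{theorem}\label{thm:additive}
Every connected graph $G$ on at least $d+1$ vertices that satisfies \eqref{eq:H} has a spanning tree with leaf distance at least $d-2C-2$.
\end{theorem}
\begin{proof}
Put $p=\lfloor d/2\rfloor-C$, so that $2p-1\ge d-2C-2$. If $p\le1$, any spanning tree will do. Otherwise apply Lemma~\ref{lem:frame}. A Hamiltonian path has leaf distance at least $d$. If we obtain a frame, then in the tree of Lemma~\ref{lem:assemble} any two leaves lie in different parts, and their distance is at least $(p-1)+1+(p-1)$.
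\end{proof}

Note that $2C+2<10^{123}$.

To remove the loss we need a second lemma, proved in Section~\ref{sec:forest}. Let $B$ be a bipartite graph with sides $J$ and $S$. Let $e_i\ge0$ be integers for $i\in J$, and write $e(X)=\sum_{i\in X}e_i$. Given a forest $F$ in $B$, we say that $i\in J$ \emph{hangs at} $w\in S$ if $i$ has degree exactly $e_i+1$ in $F$, and $w$ is its only neighbor in $F$ of degree at least $2$.

\begin{lemma}\label{lem:forest}
Let $\varepsilon\in\{0,1\}$, and suppose that $|N(X)|>e(X)+\varepsilon|X|/2$ for every nonempty $X\subseteq J$. Then $B$ contains a forest in which every $i\in J$ has degree at least $e_i+1$. If $\varepsilon=1$, the forest can be chosen so that no two vertices of $J$ hang at the same vertex.
\end{lemma}

\begin{theorem}\label{thm:exact}
Let $G$ be a connected graph on at least $d+1$ vertices that satisfies \eqref{eq:H}. If $d\ge3K^2\alpha(G)$, then $G$ has a spanning tree with leaf distance at least $d$.
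\end{theorem}
\begin{proof}
Write $d=2h+\varepsilon$ with $\varepsilon\in\{0,1\}$. By \eqref{eq:H}, every vertex has degree at least $h$. Take $S$ from Lemma~\ref{lem:cut}, let $s=|S|$, and let $D_1,\dots,D_m$ be the components of $G-S$. If $S=\emptyset$, then $G$ has a Hamiltonian path and we are done. Otherwise $m\ge2$ and $s\le Km$. Since $m\le\alpha(G)$, we have
\begin{equation}\label{eq:h}
h\ge(K^2+2K)\alpha(G)\ge(K+1)s+Km .
\end{equation}
In particular, $|D_i|\ge h+1-s\ge Ks$ for every $i$. Let $J=\{i:|D_i|\le h\}$, and put $e_i=h-|D_i|$ for $i\in J$. We build a frame in three steps.

\begin{description}
\item[Step 1 (representatives).] Let $i\in J$, and let $\deg_i(w)$ be the number of neighbors of a hub $w$ in $D_i$. The sum of $\sum_{w\in N(v)\cap S}1/\deg_i(w)$ over all $v\in D_i$ is at most $s$. So some $v_i\in D_i$ satisfies
\[
\sum_{w\in N_i}\frac1{\deg_i(w)}\le\frac{s}{|D_i|}\le\frac1K,\qquad\text{where }N_i=N(v_i)\cap S .
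\]
List $N_i$ in nondecreasing order of $\deg_i$. The $j$th hub in the list has at least $jK$ neighbors in $D_i$. Hence the hubs of $N_i$ can be greedily assigned pairwise disjoint sets of $K$ neighbors in $D_i$.

\item[Step 2 (the forest).] Let $B$ be the bipartite graph joining each $i\in J$ to $N_i$. The vertices $v_i$ are pairwise nonadjacent. So for every nonempty $X\subseteq J$, condition \eqref{eq:H} gives $\sum_{i\in X}|D_i|+|N_B(X)|>d|X|/2$, that is, $|N_B(X)|>e(X)+\varepsilon|X|/2$. Let $F$ be the forest given by Lemma~\ref{lem:forest}.

\item[Step 3 (the parts).] The hubs of degree at least $2$ in $F$ become joints. A hub whose only neighbor in $F$ is $i$ is added to $D_i$, with the $K$ neighbors assigned in Step~1. The remaining hubs are treated one at a time. Such a hub has at least $h-s$ neighbors outside $S$, of which at most $Ks$ are already assigned. By \eqref{eq:h}, it has $K$ unassigned neighbors in some $D_i$. Assign these to it and add it to $D_i$.
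\end{description}

Let $P_i$ consist of $D_i$ and the hubs added to it. By Lemma~\ref{lem:add}, each $P_i$ is Hamilton-connected. These parts and the edges of $F$ at the joints form a frame. Let $T$ be the tree given by Lemma~\ref{lem:assemble}.

Suppose $P_i$ contains a leaf and $|P_i|\le h$; call such a leaf \emph{short}. Then $i\in J$. Every hub of $N_i$ has at least two neighbors in $P_i$, so by Lemma~\ref{lem:assemble}(ii), $i$ is adjacent in $F$ to at most one joint. All its other neighbors in $F$ belong to $P_i$. Since $i$ has degree at least $e_i+1$ in $F$, it follows that $|P_i|=h$ and that $i$ hangs at a joint $w$. Moreover, the only edge of $T$ leaving $P_i$ goes to $w$, and the leaf is at distance $h$ from $w$.

Every other leaf is at distance at least $h$ from the terminal of its part. Thus two leaves are at distance at least $2h+1\ge d$, unless both are short and their indices hang at the same joint. In that case their distance is $2h$, and Lemma~\ref{lem:forest} ensures that $\varepsilon=0$, so $2h=d$.
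\end{proof}

\begin{corollary}
Kaneko's conjecture holds for $n$-vertex graphs whenever $d\ge3K\sqrt n$.
\end{corollary}
\begin{proof}
By \eqref{eq:H}, $\alpha(G)<2n/d$. Hence $3K^2\alpha(G)<6K^2n/d\le d$.
\end{proof}

\section{Proof of Lemma~\ref{lem:frame}}\label{sec:frame}

Take $S$ from Lemma~\ref{lem:cut}. If $S=\emptyset$, then $G$ is Hamilton-connected, so assume $S\ne\emptyset$. A component of $G-S$ is \emph{large} if it has at least $p$ vertices, and \emph{small} otherwise. Put
\[
b=4K^2,\qquad M=8K^2,\qquad \omega=4KM .
\]
Then $M\ge K+b+K^2$, $C\ge M$ and $C\ge b+K\omega$.

We declare some large components to be \emph{hosts}, in two phases. Each host $D$ receives a set $\Lambda_D$ of $M$ hubs that can be matched into $D$.

\begin{description}
\item[Phase 1.] Initially all hubs are unattached and all vertices are unused. While some unattached hub $w$ has $K$ unused neighbors in a large component $D$, \emph{attach} $w$ to $D$, assign these $K$ neighbors to $w$, and call them \emph{used}. When this stops, each large component $D$ with at least $M$ attached hubs becomes a host, and $\Lambda_D$ consists of $M$ of these hubs.

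\item[Phase 2.] Call a hub \emph{needy} if it is unattached and lies in fewer than $K$ of the sets $\Lambda_D$ defined so far. While some large component $D$ that is not a host has a matching of size $M$ to needy hubs, make $D$ a host, and let $\Lambda_D$ be the set of these $M$ hubs. Assign to each of them its partner in the matching.
\end{description}

From now on, ``needy'' refers to the end of Phase~2. For each large component $D$ that is not a host, the set consisting of $D$ and its attached hubs is a \emph{port}. Every port has at least $p$ vertices and is Hamilton-connected by Lemma~\ref{lem:add}. Let $R$ be the set of vertices in no port.

\begin{lemma}\label{lem:facts}
The following statements hold.
\begin{itemize}
\item[(a)] Each $\Lambda_D$ is contained in $R$, and each hub lies in at most $K$ of these sets.
\item[(b)] Each hub of $R$ that is not needy is assigned $K$ neighbors in hosts. Each vertex is assigned to at most two hubs.
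\item[(c)] A port contains fewer than $M$ hubs. At most $\omega$ of its vertices are hubs or are adjacent to a needy hub.
\end{itemize}
\end{lemma}
\begin{proof}
The hubs in $R$ are those that are unattached or attached to a host, which gives (a). A hub of $R$ that is not needy is attached to a host or was selected $K$ times in Phase~2. A vertex is assigned at most once in each phase. This gives (b).

For (c), let $D$ be the component in a port. It has fewer than $M$ attached hubs, and so fewer than $KM$ used vertices. Take a maximal matching between the unused vertices of $D$ and the needy hubs. It has fewer than $M$ edges, since Phase~2 has stopped. An unused vertex adjacent to a needy hub is matched or is adjacent to a matched hub. Since Phase~1 has stopped, each matched hub has fewer than $K$ unused neighbors in $D$. The total is therefore at most $M+KM+M+KM\le\omega$.
\end{proof}

We record how small components are counted. Suppose that $q$ small components have all their neighbors in a set $W$ of hubs. Choosing one vertex from each gives an independent set, so $(p+C)q\le pq+|W|$. Hence
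\begin{equation}\label{eq:small}
q\le|W|/C .
\end{equation}
In particular, there are at most $|S|/C$ small components. By Lemma~\ref{lem:facts}(a), there are at most $K|S|/M$ hosts. Both numbers are at most $|S|/(8K)$, while $G-S$ has at least $1+|S|/K$ components. So there are at least two ports.

Let $\Gamma$ be obtained from $G$ by contracting each port to a single vertex and then making these vertices pairwise adjacent.

\begin{lemma}\label{lem:gamma}
The graph $\Gamma$ is $(K/8)$-solid.
\end{lemma}
\begin{proof}
Let $Z\subseteq V(\Gamma)$ and $z=|Z|$. At most one component of $\Gamma-Z$ contains a port. Call the other components \emph{fragments}. A fragment is a subset of $R$, and each of its neighbors in $G$ lies in $Z\cap R$ or in a port that belongs to $Z$. We show that there are at most $7z/K$ fragments.

Let $U$ be the set of all hubs in fragments. We first bound $|U|$ by counting the components $D$ of $G-S$ that have a neighbor in $U$.
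\begin{itemize}
\item If $D$ lies in a port, then that port belongs to $Z$. So at most $z$ of the components $D$ lie in a port or contain a vertex of $Z$. Each of the others is contained in a fragment.
\item A host $D$ contained in a fragment has $\Lambda_D\subseteq U\cup Z$. By Lemma~\ref{lem:facts}(a), there are at most $K(|U|+z)/M$ such hosts.
\item The neighbors of a small component contained in a fragment are hubs in $U$, hubs in $Z$, or hubs of ports in $Z$. By Lemma~\ref{lem:facts}(c) and \eqref{eq:small}, there are at most $(|U|+Mz)/C$ such components.
\end{itemize}
Lemma~\ref{lem:cut}(ii) now gives
\[
\frac{|U|}{K}\le z+\frac{K(|U|+z)}{M}+\frac{|U|+Mz}{C}\le3z+\frac{|U|}{4K},
\]
and so $|U|\le4Kz$. Consequently, at most $z/K$ fragments contain $b$ or more hubs. We divide the fragments with fewer than $b$ hubs into three types.

\emph{Type 1: fragments that meet a host.} A host $D$ with $|Z\cap D|\ge K$ meets at most $c(D-Z)\le2|Z\cap D|/K$ fragments. Such hosts account for at most $2z/K$ fragments in total. If $|Z\cap D|<K$, then $D-Z$ is connected, because $D$ is $K$-solid. Suppose that $D-Z$ lies in a fragment with fewer than $b$ hubs. In the matching of $\Lambda_D$ into $D$, fewer than $K$ edges end in $Z\cap D$, and fewer than $b$ start in this fragment. So at least $M-K-b\ge K^2$ hubs of $\Lambda_D$ lie in $Z$. By Lemma~\ref{lem:facts}(a), this happens for at most $z/K$ hosts. Hence there are at most $3z/K$ fragments of type~1.

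\emph{Type 2: fragments that meet no host and contain a hub that is not needy.} The $K$ neighbors assigned to this hub lie in hosts, and therefore in $Z$. By Lemma~\ref{lem:facts}(b), there are at most $2z/K$ such fragments.

\emph{Type 3: the remaining fragments.} Choose one vertex from each of them: a vertex of a small component if the fragment contains one, and otherwise a hub, which is then needy. The chosen vertices form an independent set $I$ of $G$. A vertex of $N[I]$ lies in the small component of a chosen vertex, or is a hub of a fragment of type~3, or lies in $Z\cap R$, or lies in a port that belongs to $Z$. In the last case it is a hub or is adjacent to a needy hub. By Lemma~\ref{lem:facts}(c),
\[
(p+C)|I|\le|N[I]|\le(p+b)|I|+\omega z .
\]
Since $C-b\ge K\omega$, we get $|I|\le z/K$.

Altogether there are at most $(1+3+2+1)z/K$ fragments.
\end{proof}

Since $K/8=2\tau$, the graph $\Gamma$ has a Hamiltonian path between two ports. Delete from this path every edge that joins two ports. What remains is a forest in the graph obtained from $G$ by contracting the ports, and every vertex of $R$ has degree $2$ in it. This is a frame whose parts are the ports and whose joints are the vertices of $R$. Lemma~\ref{lem:frame} follows. \qed

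\section{Proof of Lemma~\ref{lem:forest}}\label{sec:forest}

Let $E_0$ be the family containing $e_i$ copies of $N(i)$ for each $i\in J$. By the hypothesis, every $N(i)$ is nonempty and $E_0$ is a hyperforest. If $\varepsilon=0$, Lemma~\ref{lem:stars} gives the forest. So let $\varepsilon=1$. By integrality,
\begin{equation}\label{eq:odd}
|N(X)|\ge e(X)+\frac{|X|+1}{2}\qquad\text{for every nonempty }X\subseteq J .
\end{equation}
Let $E_1$ contain $e_i+1$ further copies of $N(i)$ for each $i\in J$.

\begin{lemma}\label{lem:split}
The family $E_1$ can be partitioned into $A$ and $A'$ so that $E_0\cup A$ is a hyperforest and $A'$ has a system of distinct representatives.
\end{lemma}
\begin{proof}
We apply the matroid partition theorem to the hypergraphic matroid with $E_0$ contracted and to the transversal matroid. We must show that $r(E_0\cup Y)-|E_0|+r'(Y)\ge|Y|$ for every $Y\subseteq E_1$.

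Let $\mathcal P$ attain the minimum in \eqref{eq:rank} for $E_0\cup Y$. Let $Y_1$ consist of the members of $Y$ that lie inside a class of $\mathcal P$. For $P\in\mathcal P$, put $J_P=\{i:N(i)\subseteq P\}$ and $a_P=|P|-1-e(J_P)$. By \eqref{eq:odd}, we have $a_P\ge0$ and $a_P\ge(|J_P|-1)/2$. For a suitable $Y_2\subseteq Y$,
\[
r(E_0\cup Y)-|E_0|=\sum_{P\in\mathcal P}a_P+|Y\setminus Y_1|
\qquad\text{and}\qquad
r'(Y)=|\textstyle\bigcup Y_2|+|Y\setminus Y_2| .
\]
Let $X_P$ be the set of those $i\in J_P$ that have a copy in $Y_1\cap Y_2$. By \eqref{eq:odd} and the bounds on $a_P$,
\[
a_P+|N(X_P)|\ge e(X_P)+|X_P| .
\]
The right side is at least the number of members of $Y_1\cap Y_2$ inside $P$. The sets $N(X_P)$ are disjoint subsets of $\bigcup Y_2$, so summing over $P$ gives $\sum_Pa_P+|\bigcup Y_2|\ge|Y_1\cap Y_2|$. Adding $|Y\setminus Y_1|+|Y\setminus Y_2|$ to both sides proves the required inequality.
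\end{proof}

Let $Q$ be the set of those $i$ that have a copy in $A$. For $i\notin Q$, all $e_i+1$ copies lie in $A'$. Their representatives give pairwise disjoint sets $M_i\subseteq N(i)$ with $|M_i|=e_i+1$.

By Lemma~\ref{lem:stars}, $B$ contains a forest in which each $i\in Q$ has degree $e_i+2$ and each $i\notin Q$ has degree $e_i+1$. Among such forests, choose $F$ with the largest number of edges $iw$ for which $i\notin Q$ and $w\in M_i$.

Suppose that $i$ hangs at $w$. Then $i\notin Q$, and we claim that $w\in M_i$. If not, then some $w'\in M_i$ is not adjacent to $i$ in $F$, because $i$ has degree $|M_i|$. In $F-iw$, the component of $i$ is a star centered at $i$, and it does not contain $w'$. So $F-iw+iw'$ is a forest with the same degrees on $J$, which contradicts the choice of $F$. Since the sets $M_i$ are disjoint, no two vertices hang at the same vertex. \qed

\section{Conclusion}

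We have shown that Kaneko's condition always yields a spanning tree of leaf distance $d-O(1)$, and that it yields leaf distance $d$ when $d/\alpha(G)$ is large. The size of our constants comes mainly from Theorem~\ref{thm:tough}.

A weaker form of the exact result does not depend on that theorem. The proof of Theorem~\ref{thm:exact} applies it only to induced subgraphs of $G$. For these we may take $\tau=\alpha(G)$, because a noncomplete $\tau$-tough graph is $2\tau$-connected, and a graph whose connectivity exceeds its independence number is Hamilton-connected~\cite{CE}. This proves the conjecture for $d\ge768\,\alpha(G)^3$, and hence for $d\ge9n^{3/4}$, from classical results alone.

It remains open whether the additive constant in Theorem~\ref{thm:additive} can be removed for all graphs.

\end{document}
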